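\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\fr}{\mathrm{fr}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\title[Coverings of tubes and the stable stems]
{Coverings of tubes and the stable stems in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\sloppy

\begin{abstract}
Winding $k$ times around each normal circle of a codimension two immersion produces an immersed hypersurface, which we call a $k$-fold tube. Ekholm and Takase computed the Smale invariants of the tubes which are $3$-spheres and found which of them generate the stable $3$-stem. We extend their formula to oriented tubes of every odd dimension, and we ask which elements of the stable stems are represented by tubes.

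The class of a $k$-fold tube is annihilated by a power of $k$. We show that this is the only restriction on the image of $J$, at the prime $2$, and in dimensions at most $32$. It is the only restriction in all dimensions if and only if $k$ is a power of $2$. In fact, at every odd prime infinitely many elements of the $\beta$-family are represented by no covering of any tube.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intr}
Let $f\colon B\to\R^{n+1}$, $n\ge1$, be an immersion of a closed $(n-1)$-manifold, with normal bundle $\nu$. The \emph{tube} about $f$ is the immersion $(b,v)\mapsto f(b)+\epsilon v$ of the circle bundle $S(\nu)$, cooriented outwards. A \emph{$k$-fold tube} about $f$ is a composite
\[
g\colon M\longrightarrow S(\nu)\longrightarrow\R^{n+1},
\]
where the first map is a $k$-sheeted covering in which every normal circle has connected preimage. Any finite covering of a tube is a disjoint union of $k$-fold tubes, for various $k$, about finite coverings of $B$. We call $g$ \emph{oriented} if $B$ is oriented. In that case $M=S(L)$ for a complex line bundle $L$ with $L^{k}=L^{\otimes k}\cong\nu$.

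A cooriented immersed hypersurface carries a stable framing, and this identifies the cobordism group of such hypersurfaces in $\R^{n+1}$ with the stable stem $\pi_n^S$, see \cite{wells}. When $B=S^2$, $k=2l$ and $L$ has degree one, $g$ is an immersion $g_l\colon S^3\to\R^4$. Ekholm and Takase \cite[Theorem~1.1]{e-t} proved that its Smale invariant is $(4l-1,(l-1)^2)$. They deduced that it represents $2l^2+1\in\Z_{24}\approx\pi_3^S$, which is a generator exactly when $6$ divides $k$. Our first result extends their computation.

\begin{thm}\label{t:formula}
Let $g\colon S(L)\to\R^{2m}$ be an oriented $k$-fold tube, and put $c=\langle c_1(L)^{m-1},[B]\rangle$. Then $g$ has normal degree $k\chi(B)$ and, up to a universal sign, complex $e$-invariant
\[
\frac{c}{k\cdot m!}\sum_{j=0}^{k-1}j^{m}\in\Q/\Z .
\]
If $m$ is even, the signature defect of its stable framing is
\[
\delta(g)=c\cdot\Bigl(\text{coefficient of $y^m$ in }\frac{\tanh ky}{k\tanh y}\Bigr)-\sigma,
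\]
where $\sigma$ is the signature of the form $\langle a\,b\,c_1(L),[B]\rangle$ on $H^{m-2}(B;\R)$.
\end{thm}

Our main result extends the statement about generators. The classes of all $k$-fold tubes in $\R^{n+1}$, oriented or not, are closed under sums. They therefore form a subgroup $\T_n(k)$ of the finite group $\pi_n^S$. For an odd prime $p$, let $\beta_t\in\pi^S_{2(p^2-1)t-2p}$ be the usual $\beta$-element. It exists for all $t\ge1$ if $p\ge5$ \cite{smith}, and for $t=1,2$ and $9\mid t$ if $p=3$ \cite{toda,b-p}.

\begin{thm}\label{t:main}
Let $n,k\ge1$ and let $p$ be a prime.
\begin{itemize}
\item[(a)] If $p\nmid k$, then $\T_n(k)$ has no $p$-torsion.
\item[(b)] If $k$ is even, then $\T_n(k)$ contains the whole $2$-component of $\pi_n^S$.
\item[(c)] If $p$ is odd and $p\mid k$, then $\T_n(k)$ contains the $p$-component of the image of $J$. If moreover $n<2p^2(p-1)-3$, it contains the whole $p$-component of $\pi_n^S$.
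\item[(d)] Let $p$ be odd. Fix $d\ge0$, with $d=4$ if $p=3$. For $t=\frac{p^r-1}{p-1}-d$ and all sufficiently large $r$, the element $\beta_t$ does not lie in $\sum_{k\ge1}\T_*(k)$. For $p\ge5$ the same holds for $\beta_{p+1}$.
\end{itemize}
\end{thm}

The following consequences are immediate. For (ii), recall that immersed spheres represent elements of the image of $J$, and that $p$ divides the order of this image in $\pi_{4j-1}^S$ exactly when $p-1$ divides $2j$.

\begin{cor}\label{c:main}
\leavevmode
\begin{itemize}
\item[(i)] For $n\le32$ and every $k$, the group $\T_n(k)$ consists precisely of the elements annihilated by a power of $k$. This description holds for all $n$ if and only if $k$ is a power of $2$.
\item[(ii)] An immersion $S^n\to\R^{n+1}$ is cobordant to a $k$-fold tube if and only if its class is annihilated by a power of $k$. Some $k$-fold tube generates the image of $J$ in $\pi_{4j-1}^S$ if and only if $k$ is divisible by every prime $p$ with $(p-1)\mid 2j$.
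\item[(iii)] In infinitely many dimensions, for instance $n=278$, there are cooriented immersed hypersurfaces which are not cobordant to any finite covering of a tube.
\end{itemize}
\end{cor}

For $j=1$ the condition in (ii) is the condition $6\mid k$ of Ekholm and Takase. For $j=2$ and $j=3$ it reads $30\mid k$ and $42\mid k$. The range in Theorem~\ref{t:main}(c) is asymptotically sharp: for $p\ge5$ dividing $k$, the first missing $p$-primary class has dimension between $2p^3-2p^2-3$ and $2p^3+2p^2-4p-2$. We do not determine the odd part of $\T_n(k)$ completely beyond this range.

Theorem~\ref{t:formula} is proved in Section~\ref{sec:inv}, and Section~\ref{sec:constr} constructs tubes in prescribed classes. The main work is in Section~\ref{sec:beta}, which ends with the proof of Theorem~\ref{t:main}. There a trace operator on a formal group passes from $k/p$ to $k$, and this reduces the problem, for all $k$ at once, to locating the poles of an explicit series. Earlier work is discussed in Section~\ref{sec:remarks}.

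\subsection*{Notational conventions}
Manifolds are smooth and need not be connected. We write $\xi$ for the universal line bundle over $\C P^\infty$ and $\Omega^\fr_*$ for framed bordism. Pull-backs of bundles are not indicated. We often use Hirsch's theorem \cite{hirsch} in this form: if $\nu$ has positive rank, every stable trivialization of $TB\oplus\nu$ is induced by an immersion of $B$ into Euclidean space with normal bundle $\nu$.

\section{Invariants of tubes in terms of disk bundles}\label{sec:inv}
We describe the framing of an oriented tube by means of the disk bundle which it bounds. This gives both the numerical invariants and a homotopy theoretic description of $\T_n(k)$.

\subsection{The stable framing}
Let $g\colon M=S(L)\to\R^{n+1}$ be an oriented $k$-fold tube and let $W=D(L)$. Since $TW\cong TB\oplus L$ and $f$ trivializes $TB\oplus L^k$, we have an isomorphism
\begin{equation}\label{eq:TW}
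TW\oplus L^k\cong\R^{n+1}\oplus L .
\end{equation}
Over $M$, the bundles $L$ and $L^k$ are trivialized by the tautological sections $v$ and $v^k$. Thus \eqref{eq:TW} gives a stable framing of $M$.

\begin{lem}\label{l:framing}
This stable framing is homotopic to the one induced by $g$.
\end{lem}
\begin{proof}
The map $(b,v)\mapsto f(b)+\epsilon v^k$ extends $g$ to $W$ and is an immersion near $M$. Its differential along $M$ is the stable framing of $g$. This differential is homotopic to the identity of $TB$ plus the isomorphism $L\to L^k$ taking $v$ to $v^k$, followed by the trivialization of $TB\oplus L^k$. Hence the two framings differ by the interchange of two trivial complex lines, which is homotopic to the identity.
\end{proof}

For $n+1$ divisible by $4$, the signature defect $\delta(g)$ is the $\mathcal L$-number of $W$ relative to the framing of $M$, minus $\sigma(W)$. For $n=3$, the Hirzebruch defect of \cite{k-m,e-t} is $3\delta(g)$.

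\begin{proof}[Proof of Theorem~\ref{t:formula}]
The tube bounds an immersion of $D(\nu)$, so its normal degree is $\chi(B)$. The covering multiplies this by $k$.

The section $v$ makes $L$ descend to a line bundle $\bar L$ on $W/M$. Its Chern class $y$ is the Thom class, so $\langle y^m,[W,M]\rangle=c$. By Lemma~\ref{l:framing}, the stable tangent bundle of $W$ relative to the framing is $\bar L-\bar L^k$. Its Todd class and $\mathcal L$-class are
\[
\frac{y}{1-e^{-y}}\cdot\frac{1-e^{-ky}}{ky}=\frac1k\sum_{j=0}^{k-1}e^{-jy}
\qquad\text{and}\qquad
\frac{y}{\tanh y}\cdot\frac{\tanh ky}{ky}.
\]
The complex $e$-invariant is the relative Todd number modulo $\Z$ \cite{c-f}. The Thom isomorphism identifies the intersection form of $W$ with the form in the statement.
\end{proof}

For $B=S^2$, $c=1$ and $k=2l$, the normal degree is $D=4l$ and the Hirzebruch defect is $H=(1-k^2)-3=-4l^2-2$. The Smale invariant is $\bigl(D-1,(-H-2D+2)/4\bigr)$ by \cite[\S2.1]{e-t}, and we recover $(4l-1,(l-1)^2)$.

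\subsection{The cobordism class}

\begin{lem}\label{l:torsion}
Every element of $\T_n(k)$ is annihilated by a power of $k$.
\end{lem}
\begin{proof}
The $k$ points of a fiber of $M\to S(\nu)$ lie on a circle. So the covering has structure group $G=\Z_k\rtimes\Z_2$, and the associated $\Z_2$-bundle is the orientation covering of $\nu$. The latter extends over the framed manifold $D(\nu)$. Hence $[S(\nu)\to BG]$ lies in the kernel of $\Omega_n^\fr(BG)\to\Omega_n^\fr(B\Z_2)$. This kernel vanishes after inverting $k$, since $BG\to B\Z_2$ is a $\Z[1/k]$-homology equivalence. Passing to the associated $k$-sheeted covering is a homomorphism $\Omega_n^\fr(BG)\to\pi_n^S$, and the lemma follows.
\end{proof}

Let $C_k$ be the Thom spectrum of the virtual bundle $\xi^k-\xi$. It has one cell in each even dimension $\ge0$. Let $\iota\colon S^0\to C_k$ be the bottom cell.

\begin{lem}\label{l:Ck}
The classes of oriented $k$-fold tubes form the kernel of $\iota_*\colon\pi_n^S\to\pi_n(C_k)$. For odd $p$, this kernel has the same $p$-component as $\T_n(k)$.
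\end{lem}
\begin{proof}
Consider bordism twisted by $\xi^k-\xi$ for the pair $(D(\xi),S(\xi))$. Since $S(\xi)$ is contractible, $\ker\iota_*$ is the image of the boundary map. By transversality, every relative class is represented by a disk bundle $D(L)$ over a closed $(n-1)$-manifold $B$ with a stable trivialization of $TB\oplus L^k$, the twisted framing being \eqref{eq:TW}. Hirsch's theorem and Lemma~\ref{l:framing} give the first statement.

An arbitrary $k$-fold tube $M$ pulls back to an oriented one $\tilde M$ over the orientation covering of $B$. As $\tilde M\to M$ is a double covering and $\tilde\Omega^\fr_n(B\Z_2)$ is a $2$-group, $[\tilde M]-2[M]$ is $2$-primary. This gives the second statement.
\end{proof}

\section{Constructions of tubes}\label{sec:constr}
In this section we realize all $2$-primary classes and the odd part of the image of $J$.

\begin{prop}\label{p:two}
If $k$ is even, every $2$-primary element of $\pi_n^S$ is represented by a $k$-fold tube about an immersion into the hyperplane $\R^n\subset\R^{n+1}$.
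\end{prop}
\begin{proof}
The cooriented immersion $S^1\to\C$, $z\mapsto z^k$, commutes with complex conjugation. Its Pontrjagin--Thom collapse is therefore a $\Z_2$-equivariant stable map $S^{\C}\to S^{\R}$. Desuspending and taking homotopy orbits, we get a stable map
\[
\lambda\colon\R P^\infty\simeq MO(1)\longrightarrow (B\Z_2)_+\longrightarrow S^0 .
\]
An element of $\pi_n^S(MO(1))$ is represented by an immersion $B^{n-1}\to\R^n$ \cite{wells}. Identify its normal planes in $\R^{n+1}$ with $\C$, up to conjugation, with the last coordinate direction as real axis. Then $\lambda_*$ places the curve $z\mapsto\epsilon z^k$ in each normal plane, and the result is a $k$-fold tube.

When $B$ is a point we get a $k$-fold circle. It perturbs to a curve with $k-1$ double points, so it generates $\pi_1^S$. The Kahn--Priddy theorem \cite{k-p,adams} states that any stable map $\R P^\infty\to S^0$ inducing an isomorphism on $\pi_1^S$ maps onto the $2$-component of $\pi_n^S$ for all $n>0$.
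\end{proof}

The circle bundle of a line bundle $L$ over a framed manifold $X$ is framed by the framing of $X$ and the vector field along the fibers. This defines the \emph{circle transfer} $\Omega_*^\fr(\C P^\infty)\to\pi^S_{*+1}$. Up to sign, it is the composite of the map induced by the standard map $\Sigma\C P^\infty_+\to\mathrm U$ with the bistable complex $J$-homomorphism $\pi_*^S(\mathrm U)\to\pi_*^S$, see \cite{knapp}.

Let $X_j=(S^2)^j$ carry the product of the bounding framings. Let $L_j$ be the line bundle of degree one on each factor, and let $\theta_j\in\pi_{2j+1}^S$ be the circle transfer of $(X_j,L_j)$. The projections to subproducts split $\Sigma X_j$ as a wedge of spheres. The top sphere stabilizes to the framed fundamental class, and by Bott periodicity it maps to a generator of $\pi_{2j+1}(\mathrm U)$. So $\theta_j$ generates the image of the complex $J$-homomorphism. At an odd prime $p$ this is the image of $J$. It has order $p^{1+\ord(j+1)}$ if $(p-1)\mid(j+1)$ and is trivial otherwise, where $\ord$ is the $p$-adic valuation \cite[Chapter~1]{ravenel}. In particular,
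\begin{equation}\label{eq:theta}
p^j\theta_j\ \text{ has order prime to $p$ for all }j\ge0 .
\end{equation}

\begin{prop}\label{p:J}
If $p$ is odd and divides $k$, then $N\theta_j\in\T_{2j+1}(k)$ for some $N$ prime to $p$.
\end{prop}
\begin{proof}
Give $Y=S(L_j^k)$ the circle transfer framing. A class in $\Omega^\fr_*(X_j)$ is determined by the framed bordism classes of the transverse preimages of the coordinate subproducts $X_i\subset X_j$. For $Y\to X_j$ these are the circle transfers of $(X_i,L_i^k)$. They equal $k^i\theta_i$, since the self-map of $X_i$ of degree $k$ on each factor multiplies the framed fundamental class by $k^i$. By \eqref{eq:theta}, $N[Y\to X_j]=0$ for some $N$ prime to $p$.

It follows that $N[Y\to S(\xi^k)]$ vanishes in $\Omega^\fr_*(D(\xi^k))$, and so it is the boundary of a class in $\Omega^\fr_*(D(\xi^k),S(\xi^k))$. By transversality and Hirsch's theorem, it is represented by the tube about an immersion with normal bundle of the form $L^k$. Now pull back the covering $S(\xi)\to S(\xi^k)$. This turns $Y$ into $S(L_j)$, which represents $\theta_j$, and it turns the tube into a $k$-fold tube.
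\end{proof}

\section{Tubes and the $\beta$-family}\label{sec:beta}
Fix an odd prime $p$ and put $q=2p-2$. We study $\iota_*$ on the $2$-line of the Adams--Novikov spectral sequence. Our general reference is \cite{ravenel}.

\subsection{Primitive elements}
Let $R=BP_*=\Z_{(p)}[v_1,v_2,\dots]$, with Araki's generators, and write $\Ext^*(-)$ for $\Ext^*_{BP_*BP}(R,-)$. The \emph{weight} of an element is its degree divided by $q$, so $v_1$ and $v_2$ have weights $1$ and $p+1$. Put
\[
\NN=R\otimes\Q/\Z_{(p)}\ \subset\ \MM=v_1^{-1}\NN .
\]
We use the following facts from \cite{mrw}.
\begin{itemize}
\item[(F1)] The primitives of $\MM$ of weight $j$ are the elements $\gamma v_1^j$ with $\gamma\in\Q/\Z_{(p)}$ and $p^{1+\ord j}\gamma=0$ (no condition if $j=0$). The group $\Ext^1(\MM)$ vanishes in non-zero degrees.
\item[(F2)] The primitives of $R/(p,v_1)$ form the ring $\F_p[v_2]$. For $t\ge1$, the connecting maps $\Ext^0(\MM/\NN)\to\Ext^1(\NN)\to\Ext^2(R)$ take $v_2^t/pv_1$ to a non-zero class. This is the class detecting $\beta_t$.
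\end{itemize}

Let $x$ be the coordinate of the formal group over $R$, let $\omega$ be the normalized invariant differential, and let $\partial$ be the dual derivation. The Thom class of $\xi^k-\xi$ transforms under coordinate changes like $[k](x)/x$. We may therefore identify $BP^*(C_k)$ with the ideal
\[
I_k=[k](x)\cdot x^{-1}R[[x]]\subset R[[x]] .
\]
An element of $BP_*(C_k)\otimes\MM$ is then an $R$-linear map $\mu\colon I_k\to\MM$ which vanishes on $x^jI_k$ for large $j$. It is primitive when it commutes with strict changes of coordinate. If $\mu$ has weight $w$, it is uniquely a finite sum
\begin{equation}\label{eq:mu}
\mu=\sum_{u\ge0}h_ue_u,\qquad e_u\bigl([k](x)\phi\bigr)=\Res\bigl(\phi\,x^{-(p-1)u}\omega\bigr),
\end{equation}
with $h_u\in\MM$ of weight $w-u$. The class $e_0$ is the bottom cell, and the coaction on the $e_u$ is unitriangular. Thus, if $\mu\ne0$ is primitive and $U$ is the largest index with $h_U\ne0$, then $h_U$ is primitive. We denote its order by $p^{c_U}$.

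Fix an integer $\kappa$ which is a primitive root modulo $p^2$. The strict change of coordinate $x\mapsto\kappa^{-1}[\kappa](x)$ shows that a primitive $\mu$ of weight $w$ satisfies
\begin{equation}\label{eq:adams}
\mu(\Phi\circ[\kappa])=\kappa^{(p-1)w}\mu(\Phi).
\end{equation}

We filter $\MM$ by powers of the invariant ideal $\mathfrak m=(p,v_1,v_2,\dots)$. A monomial $v_1^{b_1}v_2^{b_2}\cdots/p^c$ has filtration $\sum b_i-c$, and $|h|$ denotes the least filtration of a monomial of $h$, with $|0|=\infty$. In leading forms we write $a_0,a_1,a_2,\dots$ for $p,v_1,v_2,\dots$. For $\mu$ as in \eqref{eq:mu}, put
\[
\epsilon_u=|h_u|-(p-1)u,\qquad V(u)=\sum_{u\le j<U}\ord(w-j).
\]

\begin{lem}\label{l:prim}
Let $\mu\ne0$ be primitive of weight $w$, with $U\le w$.
\begin{itemize}
\item[(i)] The order of $h_u$ divides $p^{c_U+U-u+V(u)}$.
\item[(ii)] If $|h_u|<|h_j|$ for all $j>u$, then the part of the leading form of $h_u$ with the highest power of $a_0$ in the denominator is a non-zero multiple of $a_1^{w-u}/a_0^{c}$, where $c=w-u-|h_u|$.
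\item[(iii)] We have $\epsilon_U=w-pU-c_U$ and $\epsilon_u\ge\epsilon_U+(p-1)(U-u)-V(u)$.
\end{itemize}
\end{lem}
\begin{proof}
Composition with $[\kappa]$ acts triangularly on the $e_u$, with diagonal entries $\kappa^{(p-1)u}$. So \eqref{eq:adams} gives $p^{1+\ord(w-u)}h_u\in\sum_{j>u}Rh_j$ for $u<U$. Part (i) follows by downward induction.

Under the hypothesis of (ii), the leading form of $h_u$ is invariant under the associated graded coaction. This coaction precomposes $\sum a_ix^{p^i}$ with additive series $x+t_1x^p+\cdots$. The coefficient of the most negative power of $a_0$ is thus an invariant element of $\F_p[a_1^{\pm1},a_2,\dots]$. Over $\bar\F_p$, precomposition carries any series $a_1x^p+a_2x^{p^2}+\cdots$ with $a_1\ne0$ to $a_1x^p$. Hence this coefficient depends only on $a_1$, and its weight determines the exponent.

The first formula in (iii) follows from (F1). The second says that $|h_u|\ge|h_U|-V(u)$. If $|h_u|\ge|h_j|$ for some $j>u$, this holds by downward induction. Otherwise (ii) applies, and (i) bounds $c$ as required.
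\end{proof}

\subsection{Passing from $k/p$ to $k$}
Let $\hat R$ and $E$ be the $p$-adic completions of $v_1^{-1}R$ and $(v_1^{-1}R)((x))$. The substitution $\varphi\colon x\mapsto[p](x)$ makes $E$ free of rank $p$ over $\varphi(E)$. Modulo $p$, the subring $\varphi(E)$ consists of the series in $x^p$, so the trace is divisible by $p$. Put $\psi=p^{-1}\varphi^{-1}\circ\operatorname{Tr}$. This operator has degree zero, commutes with coordinate changes, and satisfies
\begin{equation}\label{eq:psi}
\psi(1)=1,\qquad\psi(\phi\cdot\varphi(\phi'))=\psi(\phi)\,\phi',\qquad\Res(\psi(\phi)\,\omega)=\Res(\phi\,\omega).
\end{equation}
The last identity is the compatibility of residues with traces, together with $[p]^*\omega=p\omega$. It follows that $\psi$ preserves $\hat R[[x]]$ and $x^{-1}\hat R[[x]]$. Indeed, under the residue pairing these are the annihilators of $\hat R[[x]]$ and $x\hat R[[x]]$, which $\varphi$ preserves.

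Suppose $p\mid k$. Then $[k](x)=\varphi([k/p](x))$, so $\psi$ maps $I_k$ to $I_{k/p}$ after extension of scalars to $\hat R$. A primitive $\mu'=\sum h_ue_u$ for $C_{k/p}$ thus gives a primitive $\mu'\circ\psi$ for $C_k$. By \eqref{eq:psi},
\begin{equation}\label{eq:P}
(\mu'\circ\psi)\bigl([k](x)\phi\bigr)=\Res(\phi\,P\,\omega),\qquad P=\sum_u h_u\,[p](x)^{-(p-1)u}.
\end{equation}
For $j\ge0$, the coefficient of $e_j$ in $\mu'\circ\psi$ is therefore the coefficient of $x^{-(p-1)j}$ in $P$.

\begin{lem}\label{l:decomp}
Let $p\mid k$. Every primitive $\mu\in BP_*(C_k)\otimes\MM$ of weight $w>0$ has the form $\mu_0+\mu'\circ\psi$, where $\mu_0$ is a primitive with values in $\NN$ and $\mu'\in BP_*(C_{k/p})\otimes\MM$ is primitive.
\end{lem}
\begin{proof}
Put $s=(p-1)w$. For $\gamma\in\Q/\Z_{(p)}$, the following maps on $R[[x]]$ commute with strict coordinate changes and have weight $w$:
\begin{equation}\label{eq:gens}
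\Phi\mapsto\gamma v_1^w\Phi(0)\quad(p^{1+\ord w}\gamma=0),\qquad\quad
\Phi\mapsto\gamma\,(\partial^s\psi^i\Phi)(0)\quad(i\ge0).
\end{equation}
Those of the first kind, and those with $i=0$, take values in $\NN$. The others factor through $\psi$. So it suffices to show that their restrictions to $I_k$ generate all primitives of weight $w$.

Specialize along a map $R\to\Z_p$ classifying the multiplicative group. It takes $v_1$ to a unit. By (F1) applied to the top coefficient, it is injective on primitives of weight $w$. The ring of functions becomes $\Lambda=\Z_p[[X-1]]$, with $\partial=X\,d/dX$. Moreover $\psi(X^a)$ is $X^{a/p}$ if $p\mid a$ and is $0$ otherwise.

By Weierstrass division, the specialization of $\mu$ extends continuously from $I_k$ to $\Lambda$. The module $\Lambda/I_k$ is free of finite rank, and $[\kappa]$ acts on it with finite order. Hence $[\kappa]-\kappa^s$ is surjective on its Pontrjagin dual, and we may choose the extension to satisfy \eqref{eq:adams}. It is determined by the locally constant function $F(a)=\mu(X^a)$ on $\Z_p$, which satisfies $F(ba)=b^sF(a)$ for all units $b$.

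In particular $p^{1+\ord w}F(0)=0$, so the constant function $F(0)$ comes from a map of the first kind in \eqref{eq:gens}. The maps of the second kind give the functions $\gamma F_i$, where $F_i(a)=(a/p^i)^s$ on $p^i\Z_p$ and $F_i=0$ elsewhere. The function $F-F(0)$ vanishes near $0$, and on each orbit $p^i\Z_p^\times$ it has the form $\gamma_i(a/p^i)^s$. So it is the finite sum $\sum\gamma_i(F_i-p^sF_{i+1})$.
\end{proof}

\subsection{The poles of $P$}
From now on $w=(p+1)t-1$ with $t\ge1$. The power of $x$ in a term of $P$ is determined by the weight of its coefficient. We may therefore set $x=1$ and write
\[
P=\sum_uh_uS^{-(p-1)u},\qquad S\equiv p+v_1+v_2+\cdots\mod\mathfrak m^2 .
\]
The coefficients of $\mu'\circ\psi$ are the components of $P$ of weight $\le w$, and weight $w$ corresponds to $e_0$. The $u$-th summand has filtration at least $\epsilon_u$. In that filtration it is the leading form of $h_u$ times $(a_0+a_1+a_2+\cdots)^{-(p-1)u}$, expanded in powers of $a_1^{-1}$.

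Call a monomial of $\MM$ a \emph{pole} if its $v_1$-exponent $-a$ is negative. Let $b$ be its total exponent in $v_2,v_3,\dots$. If its weight is at most $w$, then $(p+1)(b-a)\le w-pa\le(p+1)(t-1)$. Therefore
\begin{equation}\label{eq:pole}
\parbox{0.8\textwidth}{a pole of weight at most $w$ has filtration at most $t-2$, with equality only for $v_2^t/pv_1$.}
\end{equation}

\begin{prop}\label{p:small}
If $p\mid k$ and $1\le t\le p-1$, then $\iota_*\beta_t=0$ in $\pi_*(C_k)$.
\end{prop}
\begin{proof}
There is a primitive $\mu'\in BP_*(C_{k/p})\otimes\MM$ with $U=t$ and $h_t=v_1^{pt-1}/p$. Indeed, the obstructions to choosing the lower coefficients lie in $\Ext^1(\MM)$ in positive degrees, and vanish by (F1). Since $w<p^2$, we have $V(u)\le t-u$. Lemma~\ref{l:prim}(iii) then gives $\epsilon_t=t-2<\epsilon_u$ for $u<t$. By \eqref{eq:pole}, the only pole of $P$ of weight $\le w$ is $v_2^t/pv_1$, with coefficient
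\begin{equation}\label{eq:binom}
\binom{-(p-1)t}{t}.
\end{equation}
This is $1$ modulo $p$. So $(v_2^t/pv_1)e_0$ lifts to the primitive $\mu'\circ\psi$, and $\iota_*\beta_t$ has Adams--Novikov filtration $s>2$.

The group $\Ext^s(R)$ vanishes for $s\ge2p$ in stems below $p(pq-2)$ \cite[\S4.4]{ravenel}, and $qw-2<p(pq-2)$. It remains to exclude $2<s<2p$. The fiberwise $\kappa$-th power maps are $p$-local equivalences. Together with the map $\C P^\infty\to\C P^\infty$ classifying $\xi^\kappa$, they give a $p$-local self-map $A$ of $C_k$ which has degree $\kappa^j$ on the $2j$-cell. In particular $A$ fixes $\iota_*\beta_t$. In filtration $s$ and stem $qw-2$, only cells with $2j\equiv s-2\pmod q$ contribute to the $E_2$-term. For $2<s<2p$ these have $\kappa^j\not\equiv1\pmod p$. So $A-1$ is invertible on this finite group and on its subquotient $E_\infty$. Hence $\iota_*\beta_t=0$.
\end{proof}

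We turn to the values of $t$ for which a pole of weight $w$ never occurs alone. Put $\tau=(p^r-1)/(p-1)$ and $t=\tau-d$ with $d\ge0$, and assume one of the following.
\begin{itemize}
\item[(A)] $p\ge5$, $r=2$ and $d=0$, so that $t=p+1$.
\item[(B)] $r$ is sufficiently large in terms of $p$ and $d$.
\end{itemize}

\begin{lem}\label{l:poles}
Assume (A) or (B). Let $\mu'=\sum h_ue_u$ be a primitive of weight $w$ for $C_{k/p}$, with all $h_u\in\NN$. If $P$ has no pole of weight less than $w$, then it has no pole of weight $w$. The bound on $r$ in (B) is independent of $k$.
\end{lem}
\begin{proof}
We may assume $\mu'\ne0$. Since $h_U\in\NN$, we have $U\le w$. The poles of weight $w$ add up to a primitive of $\MM/\NN$. If this is non-zero, then by (F2) multiplication by suitable powers of $p$ and $v_1$ turns it into a non-zero multiple of some $v_2^j/pv_1$. It therefore remains non-zero when we set $v_3=v_4=\dots=0$. We make this substitution in $P$, keeping the original values of the $\epsilon_u$.

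\emph{Step 1. Let $u_0\le U$, and let $u^*$ be the least index in $[u_0,U]$ at which $\epsilon_u$ attains its minimum on that interval. If $u^*>\tau$, then $\sum_{u\ge u_0}h_uS^{-(p-1)u}$ has a pole of weight less than $w$.}

Every minimizing index $u$ satisfies the hypothesis of Lemma~\ref{l:prim}(ii), with $c=w-pu-\epsilon_u$. This number is strictly largest for $u=u^*$. For this $u$ and $c$, the coefficient of $a_0^{-c}$ in the leading form of the sum is thus a non-zero multiple of
\[
a_1^{w-u}(a_1+a_2)^{-(p-1)u}=\sum_{b\ge0}\binom{-(p-1)u}{b}a_1^{w-pu-b}a_2^b .
\]
The $b$-th term is a pole of weight less than $w$ when $w-pu<b<u$. If $w<pu$, take $b=0$. Otherwise $u\le w/p<p^r$. For $b<u$ the binomial coefficient is then congruent modulo $p$ to $\binom{-m}{b}$, where
\[
m=(p-1)u-p^r=(p-1)(u-\tau)-1\ge1 .
\]
The interval for $b$ contains $(p+1)(u-t)\ge m$ integers. The coefficients of $(1+z)^{-m}\in\F_p[[z]]$ satisfy a linear recurrence of order $m$. If $m$ consecutive ones vanished, this series would be a polynomial, which is absurd. This proves Step 1.

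In particular, for $u_0=0$ the hypothesis of the lemma gives $u^*\le\tau$.

\emph{Step 2. Case (A).} Here $w=p^2+2p$, so $\ord(w-j)\le2<p-1$ for $0\le j<w$. By Lemma~\ref{l:prim}(iii), $U$ is the only minimizing index. Hence $U\le\tau=t$. If $U<t$, then $c_U\le3$ and $\epsilon_U\ge2p-3>t-2$, and we are done by \eqref{eq:pole}. If $U=t$, then $c_U=1$ and $\epsilon_U=t-2$. The only possible pole is then $v_2^t/pv_1$, and its coefficient is a multiple of \eqref{eq:binom}. But $\binom{1-p^2}{p+1}\equiv0\pmod p$.

\emph{Step 3. Case (B): only indices near $\tau$ matter.} All implied constants below depend only on $p$ and $d$. Call $u$ \emph{relevant} if $\epsilon_u\le t-2$. By \eqref{eq:pole}, other indices contribute no poles of weight $\le w$. We may assume that there is a least relevant index $u_-$. Let $K$ be the maximum of $\ord(w-j)$ over $u_-\le j\le U$ with $j<w$, or $0$ if there is no such $j$. Then $K\le r$.

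Among $l\ge1$ consecutive positive integers, the valuations add up to at most the largest one plus $\ord((l-1)!)$. So $V(u)\le U-u+K$, and Lemma~\ref{l:prim}(iii) gives
\begin{equation}\label{eq:eps}
\epsilon_u\ge\epsilon_U+(U-u)-K\qquad(u_-\le u\le U).
\end{equation}
Taking $u=u^*$, we get $U\le\tau+K<w$. Hence $c_U\le K+1$ by (F1). Taking $u=u_-$, we now get $p(t-U)+(U-u_-)\le2K$. Thus every $j\in[u_-,U]$ satisfies $j=\tau+O(K+1)$, and so
\[
(p-1)(w-j)-p^{r+1}=O(K+1).
\]
The left side is non-zero, since $p-1$ does not divide it. For some $j$ it is divisible by $p^K$. Therefore $K=O(1)$.

Now let $u$ be relevant. By Lemma~\ref{l:prim}, $h_u$ has order $p^c$ with $c=O(1)$, and $|h_u|\ge w-u-O(1)$. A monomial of $h_u$ with $v_2$-exponent $e$ has filtration less than $w-u-pe$, so $e=O(1)$. Its $v_1$-exponent is thus $p\tau+O(1)$.

\emph{Step 4. Case (B): conclusion.} Let $u\le\tau$ be relevant, and write
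\[
h_uS^{-(p-1)u}=\bigl(h_uS^{\,p^r-(p-1)u}\bigr)\cdot S^{-p^r}.
\]
The exponent in the first factor is positive. So the monomials of that factor have weight at least $w-u$ and $v_1$-exponent at least $p\tau-O(1)$.

Modulo $p^c$, the second factor is obtained from $S^{-p^{c-1}}$ by raising $v_1$ and $v_2$ to the power $p^{r-c+1}$. Its monomials $v_1^av_2^b$ therefore have $a$ and $b$ divisible by $p^{r-c+1}$. The filtration gives $a+b>-p^r-c$, and hence $a+b\ge-p^r$ for large $r$.

Suppose that such a monomial contributes a pole of weight $\le w$. Since the product is a pole, $a\le-p\tau+O(1)$. As $p\tau=p^r+\tau-1$, this gives $b\ge\tau-O(1)$. The weight condition gives $a+(p+1)b\le u\le\tau$, so $pb\le p^r+\tau=p\tau+1$. Hence $(p-1)b-p^r=O(1)$. This integer is non-zero and divisible by $p^{r-c+1}$, which is impossible for large $r$.

Thus the summands with $u\le\tau$ have no poles of weight $\le w$. If $U>\tau$, then Step 1 with $u_0=\tau+1$ produces a pole of $P$ of weight less than $w$, contrary to the hypothesis. So $U\le\tau$, and the lemma follows.
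\end{proof}

\begin{prop}\label{p:inj}
Assume (A) or (B). For every $k\ge1$, the map $\iota_*\colon\Ext^2(R)\to\Ext^2(BP_*C_k)$ is injective in weight $w$.
\end{prop}
\begin{proof}
We claim that a primitive $\mu\in BP_*(C_k)\otimes\MM$ of weight $w$ which maps $[k](x)R[[x]]$ into $\NN$ maps all of $I_k$ into $\NN$. In terms of \eqref{eq:mu}: if $h_u\in\NN$ for all $u\ge1$, then $h_0\in\NN$.

We use induction on $\ord k$. If $p\nmid k$, then $I_k=R\oplus[k](x)R[[x]]$. The element $\mu(1)$ is a primitive of $\MM$ of positive weight, so it lies in $\NN$ by (F1). If $p\mid k$, then by Lemma~\ref{l:decomp} we may assume $\mu=\mu'\circ\psi$. For $\phi\in R[[x]]$, \eqref{eq:psi} gives
\[
\mu'\bigl([k/p](x)\,\phi\bigr)=\mu\bigl([k](x)\,\varphi(\phi)\bigr)\in\NN .
\]
By induction, $\mu'$ takes all its values in $\NN$. Lemma~\ref{l:poles} now proves the claim.

Rational comodules have no higher $\Ext$. So the map in the proposition may be identified with $\Ext^1(\NN)\to\Ext^1(BP_*(C_k)\otimes\NN)$. By (F1), an element of the source of weight $w$ comes from a primitive $z\in\MM/\NN$. If the element maps to zero, then $ze_0$ lifts to a primitive of $BP_*(C_k)\otimes\MM$. The claim gives $z=0$.
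\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (a) is Lemma~\ref{l:torsion}, part (b) is Proposition~\ref{p:two}, and the first half of (c) is Proposition~\ref{p:J}.

By Toda's computation \cite{toda}, see also \cite[\S4.4]{ravenel}, the $p$-component of $\pi_n^S$ for $0<n<p^2q-3$ lies in the ideal generated by the $p$-primary image of $J$ and $\beta_1,\dots,\beta_{p-1}$. The kernel of $\iota_*$ is an ideal. So the second half of (c) follows from the first half, Proposition~\ref{p:small} and Lemma~\ref{l:Ck}.

For (d), note that $t=(3^r-9)/2$ is divisible by $9$ when $p=3$, so $\beta_t$ exists in all cases. Let $n=qw-2$. Every $p$-primary element of $\pi_n^S$ has Adams--Novikov filtration at least $2$. For $S^0$ and for $C_k$, the $E_2$-term lies in even internal degrees, so no differential hits the $2$-line. We get a homomorphism $\pi_n^S\to\Ext^{2,qw}(R)$, and by Proposition~\ref{p:inj} it vanishes on $\ker\iota_*$. By Lemma~\ref{l:Ck} it vanishes on $\T_n(k)$ for every $k$. It does not vanish on $\beta_t$, by (F2).
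\end{proof}

\section{Relations to other results}\label{sec:remarks}
The extensions of \cite{e-t} known to us concern $3$-manifolds. Kinjo \cite{kinjo} replaced the disk bundle by plumbings of types $A$ and $D$. Tanabe \cite{tanabe}, using work of N\'emethi and Pint\'er \cite{n-p}, added type $E$. We keep the disk bundle and vary its base and dimension instead. The extension of $g$ used in Lemma~\ref{l:framing} is the branched covering of \cite{e-t}, but we do not need to perturb it. A covering of a tube with non-orientable core $\R P^2$ already appears in Melikhov's example \cite[Example~4]{melikhov}.

Proposition~\ref{p:two} is a variant of Koschorke's geometric form of the Kahn--Priddy theorem \cite{koschorke}. He places a figure eight in each normal plane, where we place a multiple circle.

On the homotopy theoretic side, the closest work concerns the circle transfer. This is the analogue of our construction in which $B$ is framed, so that $\xi^k$ is replaced by a trivial bundle. L\"offler and Smith \cite{l-s} computed its $e$-invariant from the disk bundle, and the proof of Theorem~\ref{t:formula} follows their method. Knapp \cite{knapp} showed that the circle transfer is not surjective, even away from $2$. To our recollection the element $\beta_{p+1}$ already occurs in that context, and we claim no novelty for the untwisted problem. The spectrum $C_k$ depends on $k$, however, and Theorem~\ref{t:main}(d) needs an obstruction valid for all $k$ at once. This is what Lemmas~\ref{l:decomp} and~\ref{l:poles} provide, in infinitely many stems at each odd prime.

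The tools of Section~\ref{sec:beta} are the chromatic resolution of Miller, Ravenel and Wilson \cite{mrw}, Novikov's filtration, and the trace operator $\psi$, which is familiar in $p$-adic analysis from the work of Dwork and Coleman \cite{coleman}.

\end{document}
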